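\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}

\title[Rainbow--free colorings for linear equations]{Rainbow--free colorings of abelian groups for general linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of an abelian group is rainbow--free for the equation $a_1x_1+\cdots+a_kx_k=b$ if every solution repeats a color. We determine all rainbow--free colorings, with any number of colors, of every finite abelian group whose order avoids a finite set of primes depending on the coefficients. The characterization holds for all equations in $k\ge3$ variables apart from two families, for which it is false. It yields exact formulas for the largest possible size of the smallest color class and for the largest possible number of colors.
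\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$--coloring} of an abelian group $G$ is a partition of $G$ into $t$ nonempty color classes. Let $k\ge3$, let $a_1,\dots,a_k$ be nonzero integers and let $b\in G$. A solution of
\begin{equation}\label{eq}
a_1x_1+\cdots+a_kx_k=b
\end{equation}
is \emph{rainbow} if its entries have $k$ different colors, and a coloring without such solutions is \emph{rainbow--free}.

Jungi\'c, Licht, Mahdian, Ne\v set\v ril and Radoi\v ci\'c \cite{jungic} began the systematic study of these colorings, mainly for the equation $x+y=2z$ of $3$--term progressions. For this equation Montejano and Serra found the following structure.

\begin{theorem}[Montejano and Serra \cite{ms}]\label{thm:ms}
A $3$--coloring of an abelian group $G$ of odd order is rainbow--free for $x+y=2z$ if and only if, after a translation, there is a proper subgroup $H$ with the following properties: $H$ contains a color class and no rainbow solution, and the part of each class outside $H$ is a union of $H$--cosets invariant under multiplication by $-1$ and by $2$.
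\end{theorem}

They also proved a conjecture of Jungi\'c, Ne\v set\v ril and Radoi\v ci\'c \cite{jnr}: if $n$ is not a power of $2$, the maximum size of the smallest class of a rainbow--free $3$--coloring of $\Z/n\Z$ is $\lfloor n/\min\{2p,q\}\rfloor$. Here $p$ is the least odd prime factor of $n$ for which $-1$ and $2$ generate the multiplicative group, and $q$ is the least one for which they do not.

For the general equation \eqref{eq}, structural results have been obtained in groups of prime order. Suppose that the coefficients are nonzero and not all equal in $\Z/p\Z$. A $k$--coloring then has a rainbow solution if $k=3$ and every class has at least four elements \cite{jungic}, or if $k\ge4$ and every class has at least $k$ elements (Conlon \cite{conlon}; see Huicochea \cite{huicochea} for a refinement). Huicochea and Montejano \cite{hm}, extending \cite{lm}, classified the rainbow--free $3$--colorings of $\Z/p\Z$ for every equation in three variables. In groups of composite order the largest number of colors has been computed for particular equations: $3$--term progressions \cite{butler,young}, certain other equations in three variables \cite{ansaldi,bevilacqua}, and the Sidon equation \cite{bk}.

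In this paper we show that the structure in Theorem \ref{thm:ms} governs essentially every linear equation, with any number of variables and of colors. All colors but two are confined to a proper coset, and outside this coset the coloring is lifted from a multiplicatively invariant coloring of the quotient.

To state the result we need some notation. Equation \eqref{eq} is \emph{exceptional} if, up to order and a common factor, its coefficients are
$$
(1,\dots,1),\qquad\text{or}\qquad(1,\dots,1,2)\ \text{ with }k\ge4.
$$
Put $\sigma=a_1+\cdots+a_k$. A coset $z+H$ is \emph{admissible} if $\sigma z-b\in H$, and \emph{proper} if $H\ne G$. A set $X$ is \emph{$H$--periodic} if $X+H=X$. We write $\lambda\cdot X=\{\lambda x:x\in X\}$, while $hX$ denotes the sum of $h$ copies of $X$.

We call a coloring \emph{regular} if there is a proper admissible coset $Y=z+H$ such that, with $\widetilde A=(A\setminus Y)-z$ for each color class $A$,
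\begin{enumerate}
\item[(i)] at most two colors appear outside $Y$, and $Y$ contains no rainbow solution,
\item[(ii)] every $\widetilde A$ is $H$--periodic, and
\item[(iii)] every $\widetilde A$ satisfies $-a_i\cdot\widetilde A=a_j\cdot\widetilde A$ for all $i\ne j$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq} is not exceptional. There is $p_0=p_0(a_1,\dots,a_k)$ such that, if $G$ is a finite abelian group and all prime factors of $|G|$ exceed $p_0$, then a coloring of $G$ with at least $k$ colors is rainbow--free if and only if it is regular.
\end{theorem}

The theorem applies again inside $Y$, until fewer than $k$ colors remain, so it produces all rainbow--free colorings. As consequences we obtain the formula of Jungi\'c, Ne\v set\v ril and Radoi\v ci\'c for general equations (Corollary \ref{cor:size}) and the exact maximum number of colors (Corollary \ref{cor:number}).

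Small primes do allow other colorings, and our second theorem restricts them. Let $\Delta$ be the product of the nonzero numbers among $2$, $|\sigma|$, $|a_i|$ and $|a_i\pm a_j|$.

\begin{theorem}\label{thm:general}
Suppose that \eqref{eq} is not exceptional. There are $c>0$ and $m$, depending only on $a_1,\dots,a_k$, with the following property. If $G$ is an abelian group of order $n$ coprime to $\Delta$, then every rainbow--free $k$--coloring of $G$ which is not regular has
\begin{enumerate}
\item[(a)] three color classes of size at least $cn$, and
\item[(b)] a color class which misses a coset of a subgroup of index at most $m$.
\end{enumerate}
\end{theorem}

The constant $c$ is effective. Our proof gives no explicit value for $m$ or $p_0$, so it does not recover Theorem \ref{thm:ms} for small primes. Unlike the prime order results quoted above, it also keeps the coefficients fixed.

The main idea is that, once $k-2$ variables receive elements of different colors, the equation becomes an affine map which nearly preserves the two remaining colors. If the $k-2$ colors are not in a proper admissible coset, commutators of these maps generate all translations. A Fourier argument then shows that the second largest class is comparable with the third. If both are sparse, a character transfers the problem to finite sets of rationals, where the two exceptional families appear. If both are dense, an inverse theorem for sumsets applies.

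Section \ref{sec:tools} collects the additive tools. Section \ref{sec:coset} introduces the affine maps and treats color classes contained in a coset. Sections \ref{sec:small} and \ref{sec:large} deal with small and large classes. The theorems and their corollaries are proved in Section \ref{sec:proof}. Section \ref{sec:exc} shows what fails for exceptional equations, small primes and systems of equations.

\section{Tools from Additive Combinatorics}\label{sec:tools}

In this section $G$ is an abelian group of order $n$ and all sets are nonempty. The next two theorems can be found in \cite{tv}.

\begin{theorem}[Kneser]
If $H$ is the stabilizer of $X_1+\cdots+X_h$, then
$$|X_1+\cdots+X_h|\ge |X_1+H|+\cdots+|X_h+H|-(h-1)|H|.$$
\end{theorem}

\begin{theorem}[Pl\"unnecke, Ruzsa]\label{thm:pr}
Suppose that $|X+V|\le K|X|$. Then
\begin{enumerate}
\item[(i)] $|hV-hV|\le K^{2h}|X|$ for all $h\ge1$, and
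\item[(ii)] $V\subseteq F+X-X$ for some set $F$ with $|F|\le K$.
\end{enumerate}
\end{theorem}

We say that a set is \emph{$m$--spread} if it meets every coset of every subgroup of index at most $m$.

\begin{lemma}\label{lem:kneser}
{\rm (i)} If $0\in X$, $X$ generates $G$ and $hX\neq G$, then $|hX|\ge h|X|/2$.

{\rm (ii)} If $X_1$ is $m$--spread and $W=X_1+\cdots+X_h\ne G$, then $|W|\ge\sum_i|X_i|-hn/m$.
\end{lemma}

\begin{proof}
Let $H\ne G$ be the stabilizer of the sum. In (i) the set $X$ meets at least two $H$--cosets, so $|H|\le|X+H|/2$. In (ii) we have $X_1+H\ne G$, so $|H|<n/m$. Both claims now follow from Kneser's theorem.
\end{proof}

Write $\T=\mathbb R/\Z$ and $e(y)=e^{2\pi iy}$. For a character $\chi$ of $G$ let $\widehat X(\chi)=\sum_{x\in X}\chi(x)$. Comparing $X$ with $X+g$ gives
\begin{equation}\label{eq:shift}
|\chi(g)-1|\,|\widehat X(\chi)|\le2\,|(X+g)\setminus X|.
\end{equation}
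The following lemma is a form of the rectification principle of Green and Ruzsa \cite{gr}. Its proof uses standard growth arguments.

\begin{lemma}\label{lem:rect}
For every positive integer $K$ and every $\eta>0$ there is $c_0>0$ such that, if $0\in P=-P$, $|5P|\le K|P|$ and $|P|\le c_0n$, then some nontrivial character satisfies $|\chi(x)-1|\le\eta$ for all $x\in P$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:pr}(ii), $4P\subseteq F+2P$ with $|F|\le K$. Hence $2hP\subseteq(h-1)F+2P$, and
\begin{equation}\label{eq:growth}
|hP|\le Kh^K|P|\qquad(h\ge1).
\end{equation}
Put $K'=4^{2K+1}$ and fix $r$ with $4^r\ge\max\{K,(2K')^{3/2}/\eta\}$. There is $h=4^i$, with $r\le i<2r$, such that $|4hP|\le K'|hP|$. Otherwise $|4^{2r}P|>(K')^r|P|$, against \eqref{eq:growth}. By the pigeonhole principle there is $j\in[h,2h)$ for which $U=jP$ satisfies
$$|(U+P)\setminus U|\le K'|U|/h.$$
Moreover $|U+U|\le K'|U|$, and \eqref{eq:growth} gives $|U|\le n/(2K')$ if $c_0$ is small.

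By Parseval's identity and the Cauchy--Schwarz inequality,
$$\sum_\chi|\widehat U(\chi)|^4\ge n|U|^4/|U+U|\ge n|U|^3/K'.$$
The trivial character contributes at most half of the last bound, and $\sum_\chi|\widehat U(\chi)|^2=n|U|$. So some $\chi\ne1$ has $|\widehat U(\chi)|^2\ge|U|^2/(2K')$. For $x\in P$, inequality \eqref{eq:shift} gives $|\chi(x)-1|\le(2K')^{3/2}/h\le\eta$.
\end{proof}

Finally we need the following simplified version, for finite groups, of \cite[Theorem 1.15]{griesmer}.

\begin{theorem}[Griesmer]\label{thm:gri}
For every $\varepsilon>0$ there are $\delta>0$ and $m_0$, independent of $G$, such that the following holds. If $|X|,|Y|>\varepsilon n$ and $|X+Y|\le|X|+|Y|+\delta n$, then there is a subgroup $H$ of index at most $m_0$ with one of these properties.
\begin{enumerate}
\item[(i)] $|X+Y+H|-|X+Y|\le\varepsilon|H|$.
\item[(ii)] $H\ne G$, and deleting from each of $X,Y$ its intersection with a suitable $H$--coset leaves possibly empty sets $X_1,Y_1$ with $|X_1+H|-|X_1|\le\varepsilon|H|$ and $|Y_1+H|-|Y_1|\le\varepsilon|H|$.
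\item[(iii)] There are a homomorphism $\theta:H\to\T$ and arcs $I,J$ such that $X$ and $Y$ lie in translates of $\theta^{-1}(I)$ and $\theta^{-1}(J)$, which have fewer than $|X|+\varepsilon n$ and $|Y|+\varepsilon n$ elements respectively.
\end{enumerate}
\end{theorem}

\section{Color classes contained in a coset}\label{sec:coset}

From here to the end of Section \ref{sec:proof}, equation \eqref{eq} is not exceptional and the order $n$ of $G$ is coprime to $\Delta$. Thus multiplication by each factor of $\Delta$ is an automorphism which preserves every subgroup. Implied constants depend only on $a_1,\dots,a_k$. Whenever all the $|a_i|$ are equal, we divide by a common factor and reorder the variables so that
\begin{equation}\label{eq:norm}
a_1=a_2=1,\qquad a_3=-1,\qquad a_l=\pm1\quad(l\ge4).
\end{equation}

Fix a rainbow--free coloring and a family $\mathcal S$ of at least $k-2$ of its classes, with union $S$. Choose $i\ne j$, and choose elements $x_l\in S$, for $l\ne i,j$, of pairwise different colors. The associated \emph{exchange map} is the affine bijection $\varphi$ of $G$ defined by
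$$
a_ix+a_j\varphi(x)+\sum_{l\ne i,j}a_lx_l=b.
$$
For $k=3$ and a singleton class in $\Z/p\Z$ these are the maps used in \cite{hm}. The linear part of $\varphi$ is $-a_i/a_j$, and $\varphi^{-1}$ is again an exchange map. As there are no rainbow solutions,
\begin{equation}\label{eq:same}
x,\varphi(x)\notin S\quad\Longrightarrow\quad x\text{ and }\varphi(x)\text{ have the same color.}
\end{equation}

Fix an exchange map $\varphi_0$ for which $a_i$ and $a_j$ have the same sign, and let $\rho_0$ be its linear part. Since $1-\rho_0=(a_i+a_j)/a_j$ is invertible, $\varphi_0$ has a fixed point $z$. Write $\tau_g$ for the translation by $g$. A direct computation shows that, for every exchange map $\varphi$,
\begin{equation}\label{eq:comm}
\varphi\varphi_0\varphi^{-1}\varphi_0^{-1}=\tau_g,\qquad g=(1-\rho_0)(\varphi(z)-z).
\end{equation}
Let $X$ be the set of all these elements $g$, and let $N$ be the subgroup which it generates. Taking $\varphi=\varphi_0$, and then letting one $x_l$ run through a class, we see that
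\begin{equation}\label{eq:X}
0\in X\qquad\text{and}\qquad|X|\ge|A|\quad\text{for all }A\in\mathcal S.
\end{equation}

\begin{lemma}\label{lem:coset}
The coset $z+N$ is the smallest admissible coset containing $S$. Conditions {\rm(ii)} and {\rm(iii)} in the definition of a regular coloring hold for this coset.
\end{lemma}

\begin{proof}
For every exchange map,
\begin{equation}\label{eq:modN}
a_j(\varphi(z)-z)=b-\sigma z-\sum_{l\ne i,j}a_l(x_l-z)\in N.
\end{equation}
Let $v\in S$, and take distinct indices $i,j,l$ with $a_i\ne a_l$. Fill the other $k-3$ positions with elements of $S$ whose colors differ from each other and from that of $v$. Put $v$ first in position $l$ and then in position $i$. Subtracting the two instances of \eqref{eq:modN} gives $(a_l-a_i)(v-z)\in N$. Thus $S\subseteq z+N$, and now \eqref{eq:modN} gives $b-\sigma z\in N$.

If an admissible coset $Y$ contains $S$, then every exchange map preserves $Y$. By \eqref{eq:comm}, $Y$ is $N$--periodic, and so it contains $z+N$.

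In particular the exchange maps preserve the complement of $z+N$. By \eqref{eq:same} they preserve the part of each color class in this complement. These parts are therefore $N$--periodic, which is (ii). Finally $\varphi(z+u)\equiv z-(a_i/a_j)u$ modulo $N$, which gives (iii).
\end{proof}

\section{Small color classes}\label{sec:small}

Throughout this section we consider a rainbow--free $k$--coloring in which \emph{no proper admissible coset contains $k-2$ color classes}. Let $B,C,D$ be the three largest classes, with $|B|\ge|C|\ge|D|$, and let $S=G\setminus(B\cup C)$. Our goal is to show that $D$ is dense in $G$. We first compare it with $C$.

\begin{lemma}\label{lem:compare}
We have $|C|=O(|S|)$.
\end{lemma}

\begin{proof}
Put $s=|S|$ and $L=|C|/s$. We may assume that $L$ is large. Apply Section \ref{sec:coset} to the $k-2$ classes in $S$. By Lemma \ref{lem:coset} the set $X$ generates $G$, and $|X|\ge s/k$ by \eqref{eq:X}.

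For a bijection $\gamma$ of $G$ let $d(\gamma)=|\gamma(C)\setminus C|$. Then $d(\gamma\gamma')\le d(\gamma)+d(\gamma')$. By \eqref{eq:same}, every exchange map has $d(\varphi)\le s$. Hence $d(\tau_g)\le4s$ for all $g\in X$.

Consider the function $r(x)=|C\cap(C+x)|=|C|-d(\tau_x)$, whose mean is $|C|^2/n\le|C|/2$. On the set $\lfloor L/16\rfloor X$ we have $r\ge3|C|/4$. So this set is not $G$, and by Lemma \ref{lem:kneser}(i) it has at least $|C|/(64k)$ elements. With $\kappa=1/(1024k)$, Parseval's identity gives
$$
E:=\frac1n\sum_{\chi\ne1}|\widehat C(\chi)|^4=\sum_x\Big(r(x)-\frac{|C|^2}n\Big)^2\ge\kappa|C|^3.
$$
Let $\Lambda$ be the set of nontrivial characters with $|\widehat C(\chi)|^2\ge\kappa|C|^2/4$. The characters outside $\Lambda$ contribute at most $\kappa|C|^3/4\le E/4$ to $E$.

For $\chi\in\Lambda$ and $g\in X$, inequality \eqref{eq:shift} only gives $|\chi(g)-1|=O(1/L)$. We claim the stronger bound
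\begin{equation}\label{eq:key}
|\chi(2g)-1|\le K_1/L^2
\end{equation}
for some constant $K_1$. There are two cases.

\smallskip
{\it Case 1\/}: $|a_i|>|a_j|$ for some $i,j$. Let $\varphi$ be an exchange map with linear part $\rho=-a_i/a_j$. Since $\varphi^h\tau_g\varphi^{-h}=\tau_{\rho^hg}$, we have $d(\tau_{\rho^hg})\le(2h+4)s$. Write $\chi(\rho^hg)=e(y_h)$ with $|y_h|\le1/2$. By \eqref{eq:shift}, $|y_h|=O((h+1)/L)$.

Let $h_0=\lceil2\log L/\log|\rho|\rceil$. For $0\le h<h_0$ the integer $a_jy_{h+1}+a_iy_h$ is $O(\log L/L)$, so it is zero. Hence $|y_0|=|\rho|^{-h_0}|y_{h_0}|\le L^{-2}$, which proves \eqref{eq:key}.

\smallskip
{\it Case 2\/}: the coefficients are as in \eqref{eq:norm}. Let $R_v$ denote the reflection $x\mapsto2v-x$. Given $v\in S$, choose $x_4,\dots,x_k$ from the other classes in $S$, one from each, and put $w=\sum_{l\ge4}a_lx_l-b$. Placing $v$ in position $3$ or in position $2$ gives the exchange maps
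$$x\mapsto v-w-x\qquad\text{and}\qquad x\mapsto x+v+w.$$
The first followed by the second is $R_v$. Thus $d(R_v)\le2s$ for $v\in S$.

Let $Z$ be the set of $x$ such that exactly one of $x,x+g$ lies in $C$. Then $|Z|=2d(\tau_g)\le8s$. Let $x\in Z$. By \eqref{eq:comm} four exchange maps lead from $x$ to $x+g$, and by \eqref{eq:same} one of the five points visited lies in $S$. So $\gamma(x)\in S$ for a product $\gamma$ of at most four exchange maps. As $R_x=\gamma^{-1}R_{\gamma(x)}\gamma$, we get $d(R_x)\le10s$.

Write $\zeta=\widehat C(\chi)$. The Fourier coefficient of $R_x(C)$ at $\chi$ is $\chi(2x)\bar\zeta$. Therefore
$$2\,|\operatorname{Im}(\chi(x)\bar\zeta)|=|\chi(2x)\bar\zeta-\zeta|\le20s\qquad(x\in Z).$$
On the other hand,
$$(\chi(-g)-1)\zeta=\sum_{x\in Z}\big(1_C(x+g)-1_C(x)\big)\chi(x).$$
Multiplying by $\bar\zeta$ and taking imaginary parts gives $|\operatorname{Im}\chi(g)|\,|\zeta|^2\le80s^2$. Since $|\chi(2g)-1|=2|\operatorname{Im}\chi(g)|$ and $\chi\in\Lambda$, this proves \eqref{eq:key}.

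\smallskip
Now let $M=\lfloor L^2/(3K_1)\rfloor$ and $W=M(2\cdot X)$. By \eqref{eq:key}, $\operatorname{Re}\chi(x)\ge2/3$ for all $x\in W$ and $\chi\in\Lambda$. For $x\in W$ we thus have
$$
(r*r)(x)=\frac1n\sum_\chi|\widehat C(\chi)|^4\chi(x)\ge\frac{|C|^4}n+\frac23\cdot\frac{3E}4-\frac E4=\frac{|C|^4}n+\frac E4.
$$
The nonnegative function $r*r$ has sum $|C|^4$. It follows that $W\ne G$ and $|W|\le4|C|/\kappa$. Since $2\cdot X$ generates $G$, Lemma \ref{lem:kneser}(i) gives $|W|\ge Ms/(2k)$. Hence $M\le8kL/\kappa$, and $L$ is bounded.
\end{proof}

The next lemma will describe the image of a sparse coloring under a character. The sets in it need not be disjoint.

\begin{lemma}\label{lem:rational}
Let $\beta\in\Q$, and let $F_1,\dots,F_{k-1}$ be finite nonempty subsets of $\Q$ with union $F$. Suppose that, whenever $k-1$ entries of a rational solution of $\sum a_iy_i=\beta$ are taken one from each $F_r$, in any positions and any order, the remaining entry lies in $F$. Then $k-2$ of the sets equal $\{u\}$, for some $u$ with $\sigma u=\beta$.
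\end{lemma}

\begin{proof}
This is clear if $|F|=1$. Otherwise let $\mu<\mu'$ be the least and greatest elements of $F$.

\smallskip
{\it Case 1\/}: $\mu\in F_r$ and $\mu'\in F_{r'}$ for some $r\ne r'$. Let $i,j,l$ be distinct. Put elements $y,y'$ from two different sets in positions $i,j$, fill the positions other than $i,j,l$ from the remaining sets, and solve for position $l$. Doing the same with $y$ and $y'$ interchanged shows that
\begin{equation}\label{eq:swap}
\frac{a_i-a_j}{a_l}\,(y-y')\in F-F.
\end{equation}
The choice $y=\mu'$, $y'=\mu$ gives $|a_i-a_j|\le|a_l|$.

For each prime $p$, the $p$--adic diameter of $F$ is also attained by elements of two different sets. Indeed, if two elements of one set attain it, then by the ultrametric inequality any element of another set is at that distance from one of them. So \eqref{eq:swap} shows that $(a_i-a_j)/a_l$ is a $p$--adic integer for every $p$. We conclude that
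$$a_i-a_j\in\{0,a_l,-a_l\}\qquad\text{for all distinct }i,j,l.$$

All coefficients have the same sign, since otherwise this fails for $|a_i|$ maximal and $a_j$ of the opposite sign. Say $0<a_1\le\cdots\le a_k$, where $a_1<a_k$. For $1<l<k$ we get $a_k-a_1=a_l$, and also $a_l-a_1=0$ because $a_l-a_1<a_k$. So the coefficients are proportional to $(1,\dots,1,2)$. As the equation is not exceptional, $k=3$.

After a translation the equation reads $y_1+y_2+2y_3=0$. Let $y\ne0$ be an element of $F$ of largest absolute value, say $y\in F_1$. Every $y'\in F_2$ satisfies $|2y+y'|\le|y|$, so $F_2=\{-y\}$. By symmetry $F_1=\{y\}$. But then the solution $(y,-y,0)$ contradicts the hypothesis. So this case does not occur.

\smallskip
{\it Case 2\/}: $\mu$ and $\mu'$ lie in the same set, say $F_1$. Changing the entry in position $i$ from $\mu$ to $\mu'$, and solving for position $l$, shows that $|a_i|\le|a_l|$ for all $i\ne l$. So we may assume \eqref{eq:norm}.

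Let $v\in F_r$ with $r\ne1$. Choose $y_4,\dots,y_k$ from the other $k-3$ sets, one from each, and put $w=\sum_{l\ge4}a_ly_l-\beta$. Both $y\mapsto y+v+w$ and $y\mapsto v-w-y$ send $\{\mu,\mu'\}$ into $[\mu,\mu']$. Hence $v+w=0$ and $v-w=\mu+\mu'$. Thus $F_r=\{u\}$ for every $r\ne1$, where $u=(\mu+\mu')/2$, and the equality $v+w=0$ becomes $\sigma u=\beta$.
\end{proof}

\begin{lemma}\label{lem:small}
There is $c=c(a_1,\dots,a_k)>0$ such that $|D|\ge cn$.
\end{lemma}

\begin{proof}
Let $T=G\setminus B$. By Lemma \ref{lem:compare}, $|T|=O(|D|)$. If $k-1$ entries of a solution of \eqref{eq} lie in $T$ and have different colors, then the remaining entry lies in $T$ as well. Fixing all but three entries, we deduce that
$$|a_i\cdot A+a_j\cdot A'|\le|T|$$
for all $i\ne j$ and all distinct classes $A,A'\subseteq T$.

Put $V=(a_1\cdot S)\cup(a_2\cdot D)$. Then $|a_3\cdot C+V|\le k|T|$, so $|5V-5V|=O(|D|)$ by Theorem \ref{thm:pr}(i). Also $|a_2\cdot D+a_1\cdot C|=O(|D|)$, so by Theorem \ref{thm:pr}(ii) the set $a_1\cdot C$ is covered by $O(1)$ translates of $V-V$. The same is then true of $a_1\cdot P$, where
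$$P=T\cup(-T)\cup\{0,b,-b\}.$$
Hence $|D|\le|P|\le|5P|=O(|D|)$.

Suppose that $|D|<cn$ with $c$ small. Lemma \ref{lem:rect} gives a character $\chi\ne1$ such that $\chi(x)=e(y(x))$ for $x\in P$, with
$$y(x)\in\Q,\qquad|y(x)|<\Big(1+\sum|a_i|\Big)^{-1}.$$
Put $\beta=y(b)$. For every solution of \eqref{eq} in $T$, the number $\sum a_iy(x_i)-\beta$ is an integer of absolute value less than $1$, and so it vanishes. Therefore the images under $y$ of the $k-1$ classes in $T$ satisfy the hypothesis of Lemma \ref{lem:rational}.

It follows that $k-2$ classes lie in the proper coset $\{x:\chi(x)=e(u)\}$, where $\sigma u=\beta$. Its elements satisfy $\chi(\sigma x-b)=1$, so it is admissible. This contradicts the assumption of this section.
\end{proof}

\section{Large color classes}\label{sec:large}

We now turn to colorings with three dense classes. As in \cite{conlon,jungic,ms}, the absence of rainbow solutions forces the sum of two classes to be about as small as possible.

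\begin{lemma}\label{lem:large}
For every $c>0$ there is $m=m(c,a_1,\dots,a_k)$ such that a $k$--coloring has a rainbow solution if all its classes are $m$--spread and three of them have size at least $cn$.
\end{lemma}

\begin{proof}
Otherwise take a sequence of counterexamples with $m\to\infty$. All limits refer to this sequence, and we pass to subsequences freely. We may assume that $|A|/n\to\alpha_A$ for each class $A$. Call $A$ \emph{large} if $\alpha_A>0$. There are $h\ge3$ large classes.

Let $\theta:G\to\T$ be homomorphisms with $|\theta(G)|\to\infty$. We call a set a \emph{$\theta$--interval} if it differs in $o(n)$ elements from $\theta^{-1}(I)$, where $I$ is an arc of fixed length $\alpha\in(0,1)$.

Such a set determines $\theta$ up to sign. Indeed, if it is also a $\theta'$--interval, its Fourier coefficient at $e(\theta')$ has modulus $(\pi^{-1}\sin\pi\alpha+o(1))n$. Let $q=|\theta(G)|$ and $\ell=|I\cap\theta(G)|$. The coefficient of $\theta^{-1}(I)$ at $e(\theta')$ vanishes unless $\theta'=j\theta$ with $1\le|j|\le q/2$, and then its modulus is
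$$\frac{n\,|\sin(\pi j\ell/q)|}{q\sin(\pi|j|/q)}\le\frac n{2|j|}.$$
So $j$ is bounded, and in the limit $|\sin\pi j\alpha|=|j|\sin\pi\alpha$. This forces $j=\pm1$.

Let $A,A'$ be distinct large classes and let $i\ne j$. Assign the other classes to the other positions, and let $W$ be the sum of their dilates by the corresponding coefficients. Since $b\notin a_i\cdot A+a_j\cdot A'+W$, Lemma \ref{lem:kneser}(ii) gives
$$|a_i\cdot A+a_j\cdot A'|\le n-|W|\le|A|+|A'|+o(n)\le(1-c+o(1))n.$$
Apply Theorem \ref{thm:gri} to the $m$--spread sets $X=a_i\cdot A$ and $Y=a_j\cdot A'$, with a small fixed $\varepsilon$. Eventually $m\ge m_0$. Then (i) would give $|X+Y|\ge(1-\varepsilon)n$, and (ii) would give $|X|,|Y|\ge(1-\varepsilon)n/2$. Both are impossible. So (iii) holds, necessarily with $H=G$. As $X$ misses a coset of $\ker\theta$, we have $|\theta(G)|>m$. Letting $\varepsilon\to0$ slowly, we find that $a_i\cdot A$ and $a_j\cdot A'$ are $\theta$--intervals for a common $\theta$.

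Consequently each large class $A$ is a $\theta_A$--interval for some $\theta_A$, and the uniqueness shown above gives
$$a_j\theta_A=\pm a_i\theta_{A'}\qquad(i\ne j,\ A\ne A').$$
For distinct $i,j,l$ we obtain $a_i\theta_A=\pm a_l\theta_{A'}=\pm a_j\theta_A$. Since $|\theta_A(G)|\to\infty$, all the $|a_i|$ are equal. We may thus assume \eqref{eq:norm}, and that all large classes are $\theta$--intervals for one $\theta$. Let $t_A\in\T$ be the limit of the centers of the arcs of $A$. As the classes are disjoint, the points $t_A$ are distinct.

Assign the classes to the positions in any way, and write $a_A$ for the coefficient given to $A$. Fix an element in each class which is not large, and let $w$ be the total contribution of these elements to the left side of \eqref{eq}. The number of ways to complete them to a solution, with entries from the assigned large classes, is
$$n^{h-1}\Big(f\Big(\theta(b-w)-\sum_{A\text{ large}}a_At_A\Big)+o(1)\Big),$$
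where $f$ is the convolution on $\T$ of the indicator functions of the $h$ arcs $[-\alpha_A/2,\alpha_A/2]$. To see this, note that replacing the classes by preimages of arcs changes the count by $o(n^{h-1})$ and turns it into a Riemann sum.

The function $f$ is continuous, and it vanishes only at $1/2$ because $\sum\alpha_A=1$. There are no rainbow solutions, so
$$\theta(b-w)-\sum_{A\text{ large}}a_At_A\longrightarrow\tfrac12.$$
Use this with $A,A'$ in positions $1,3$, and again with these two classes interchanged. Subtracting gives $2(t_A-t_{A'})=0$ for all large $A,A'$. This cannot hold for three distinct points of $\T$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

We begin with the easy direction of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:if}
Every regular coloring is rainbow--free.
\end{proposition}

\begin{proof}
Let $Y=z+H$ be the coset in the definition. Every solution satisfies $\sum a_i(x_i-z)\in H$. By (i), a rainbow solution has one or two entries outside $Y$. It cannot have just one, because the $a_i$ are invertible. If it has two, $x_i$ and $x_j$, then $a_j(x_j-z)\equiv-a_i(x_i-z)$ modulo $H$. By (ii) and (iii) they have the same color.
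\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $k-2$ classes of a rainbow--free $k$--coloring lie in a proper admissible coset, then the coloring is regular by Lemma \ref{lem:coset}. Otherwise Lemma \ref{lem:small} gives (a), and then Lemma \ref{lem:large} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p_0=\max\{m,\Delta,k\}$, with $m$ from Theorem \ref{thm:general}. By Proposition \ref{prop:if} it suffices to show that a rainbow--free coloring with at least $k$ colors is regular. Let $B,C$ be its two largest classes, with $|B|\ge|C|$, and merge the others into $k-2$ classes. The resulting $k$--coloring is rainbow--free. It is regular by Theorem \ref{thm:general}, since $G$ has no proper subgroup of index at most $m$. So a proper admissible coset $Y$ contains $k-2$ of its classes.

Let $\mathcal S$ be the family of original classes contained in $Y$. Lemma \ref{lem:coset} gives an admissible coset $z+N\subseteq Y$ which contains all of them and satisfies (ii) and (iii). It remains to see that at most two colors appear outside $z+N$.

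If $B,C\notin\mathcal S$, then all other classes belong to $\mathcal S$ and we are done. Otherwise $|N|\ge|C|$. Multiplication by $\rho_0$ fixes no nonzero element of $G/N$. Hence, by (ii) and (iii), a class which appears outside $z+N$ has at least $2|N|>|C|$ elements. Only $B$ can do so.
\end{proof}

We next derive the two extremal consequences. Let $\mathcal P_0$ be the set of primes $p\nmid\Delta$ for which the ratios $-a_i/a_j$, $i\ne j$, generate $(\Z/p\Z)^*$. Let $\mathcal P_1$ consist of the other primes not dividing $\Delta$. If $H$ has prime index, conditions (ii) and (iii) allow two colors outside $Y$ exactly when this index is in $\mathcal P_1$.

\begin{corollary}\label{cor:size}
Let $b=0$ and let $G$ be as in Theorem \ref{thm:main}, of order $n>1$. Let $p$ and $q$ be the least prime factors of $n$ in $\mathcal P_0$ and in $\mathcal P_1$, a missing one being taken as $\infty$. The maximum size of the smallest class of a rainbow--free $k$--coloring of $G$ is
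$$\left\lfloor\frac n{\min\{(k-1)p,\ (k-2)q\}}\right\rfloor,$$
where the value $0$ means that there is no such coloring.
\end{corollary}

\begin{proof}
Let $Y=z+H$ be given by Theorem \ref{thm:main}, and let $h=[G:H]$. If only one color appears outside $Y$, some class has at most $n/((k-1)h)$ elements, and $h\ge\min\{p,q\}$. If two colors appear, some class has at most $n/((k-2)h)$ elements and $h\notin\mathcal P_0$. In that case $h\ge q$ or $h\ge p^2$, and $(k-2)p^2\ge(k-1)p$. This proves the upper bound.

For equality, split a subgroup of index $p$ as evenly as possible into $k-1$ classes and give its complement one color. Alternatively, split a subgroup of index $q$ as evenly as possible into $k-2$ classes and give its complement two colors satisfying (ii) and (iii). Both colorings are regular.
\end{proof}

\begin{corollary}\label{cor:number}
Let $b=0$ and let $G$ be as in Theorem \ref{thm:main}, of order $p_1\cdots p_r$, where $r\ge1$ and the primes $p_i$ need not be distinct. Put $\nu_i=1$ if $p_i\in\mathcal P_0$ and $\nu_i=2$ otherwise. The maximum number of colors in a rainbow--free coloring of $G$ is
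$$1+\sum_i\nu_i\quad\text{if }k=3,\qquad\qquad k-1+\sum_i\nu_i-\min_i\nu_i\quad\text{if }k\ge4.$$
\end{corollary}

\begin{proof}
We prove the upper bound by induction on $r$. Both expressions are at least $k-1$, so we may assume that there are at least $k$ colors and take $Y=z+H$ from Theorem \ref{thm:main}. If $\sigma\ne0$ then $Y=H$, and if $\sigma=0$ we may translate so that $Y=H$. The number of colors outside $H$ is at most the sum of the $\nu_i$ over the prime factors of $[G:H]$, counted with multiplicity. If $H=\{0\}$ there are at most three colors, so $k=3$ and the bound holds. Otherwise it follows from the induction hypothesis for $H$.

For equality, take a composition series $\{0\}=H_0<H_1<\cdots<H_r=G$ with $[H_i:H_{i-1}]=p_i$ and $\nu_1$ minimal. If $k=3$, start with one color on $H_0$. If $k\ge4$, start with $k-1$ colors on $H_1$. Give each subsequent layer $H_i\setminus H_{i-1}$ exactly $\nu_i$ new colors satisfying (ii) and (iii). By Proposition \ref{prop:if} the coloring stays rainbow--free at each step.
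\end{proof}

\section{The excluded cases}\label{sec:exc}

We close by showing that Theorem \ref{thm:main} covers every equation for which its conclusion is true.

\begin{proposition}
For each exceptional equation with $b=0$ and each prime $p>2k$ not dividing its coefficients, some abelian $p$--group has a rainbow--free $k$--coloring which is not regular.
\end{proposition}

\begin{proof}
For $x_1+\cdots+x_k=0$, split $\Z/p\Z$ into $k$ intervals with at least two elements each. Their sum has $p-k+1$ elements, so after a translation of the coloring it misses $0$. No class lies in a proper coset.

For $x_1+\cdots+x_{k-1}+2x_k=0$ with $k\ge4$, let $h=\lfloor(k-2)/2\rfloor$. In $(\Z/p\Z)^2$ give each of the lines with first coordinate $\pm1,\dots,\pm h$ its own color. Split the line with first coordinate $0$ into $k-1-2h\in\{1,2\}$ classes, and let $B$ be the rest of the group. In a rainbow solution the first coordinates of the entries outside $B$ would add up to $0$. The entry in $B$ would then have first coordinate $0$ if it is $x_k$, and first coordinate opposite to that of $x_k$ otherwise. Both are impossible. No line contains $k-2$ classes, so the coloring is not regular.
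\end{proof}

Excluding the primes which divide $\Delta$ is not enough for Theorem \ref{thm:main}. For $x_1+x_2+x_3+x_4=4x_5$, color $\Z/31\Z$ with the singletons $\{0\},\{1\},\{5\},\{25\}$ and one further class. The four singletons add up to $0$, so in a rainbow solution the entry $x$ from the last class would satisfy $x=5x_5$. If $x=x_5$ this gives $x=0$, and otherwise it gives $x\in\{0,1,5,25\}$. The coloring is thus rainbow--free, and it is not regular.

Finally, the situation for systems of equations is very different. For long progressions, rainbow--free colorings of groups of prime order can have many classes, all of nearly the same size.

\begin{proposition}
Let $k$ be large, let $k\le t\le k^2/(40\log k)$ and let $n\ge2t$. Then $\Z/n\Z$ has a $t$--coloring with no rainbow $k$--term progression in which all class sizes are within $2$ of $n/t$.
\end{proposition}

\begin{proof}
Split $\{0,\dots,n-1\}$ into $2t$ intervals whose sizes differ by at most one, and pair them uniformly at random to form the classes. Any $k$ given distinct intervals get different colors with probability
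$$\prod_{i<k}\frac{2t-2i}{2t-i}\le\exp\Big(-\frac{k(k-1)}{4t}\Big)<k^{-8}.$$
The sequence of intervals visited by $x,x+d,\dots,x+(k-1)d$ depends only on the position of $(x,d)\in[0,n)^2$ relative to the lines $x+id=v+jn-\frac12$, where $0\le i,j<k$ and $v$ is the first element of an interval. These at most $k^4$ lines determine at most $k^8$ regions. By the union bound, some pairing has no rainbow progression.
\end{proof}

For large prime $n$ the range of $t$ is optimal up to the logarithmic factor. Indeed, the terms of a random progression are pairwise independent, so $t>\binom k2$ forces a rainbow progression. The argument says nothing about small $k$. In particular it does not decide whether every nearly equinumerous $4$--coloring of $\Z/p\Z$, for $p$ large, has a rainbow $4$--term progression.

\end{document}
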